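\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\head}[1]{\par\vspace{12pt}\noindent{\bf #1}\par\nopagebreak}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\Box$\par\vspace{5pt}}

\title{On the stability of the isentropic compressible\\
Navier-Stokes equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mellet and Vasseur on the
stability of weak solutions to the compressible Navier-Stokes system
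with viscosities that vanish on vacuum. The setting is theirs: the torus
or the whole space in dimension $2$ or $3$, any pressure $\rho^\gamma$
with $\gamma>1$, and the same class of viscosities. The central point,
the strong convergence of $\sqrt\rho\,u$, is reduced to a discrete
Leibniz rule and H\"older's inequality. The same rule gives the
compactness of the momentum. The convergences obtained are global in
space.
\end{abstract}

\section{Introduction}

The density $\rho(t,x)\geq0$ and the velocity $u(t,x)\in\R^N$ of an
isentropic viscous fluid are governed by the system
\begin{align}
&\pa_t\rho+\dv(\rho u)=0,\label{eq:mass}\\
&\pa_t(\rho u)+\dv(\rho u\otimes u)+\na\rho^\gamma
 -\dv(h(\rho)\na u)-\na(g(\rho)\dv u)=0,\label{eq:mom}
\end{align}
where $\gamma>1$ and $h$, $g$ are the viscosity coefficients. For
constant coefficients, the theory of weak solutions with large data is
due to Lions \cite{L} and to Feireisl, Novotn\'y and Petzeltov\'a
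\cite{FNP}. It rests on an $L^2$ bound for $\na u$, which is lost when
$h(0)=0$. In that case Bresch, Desjardins and Lin \cite{BDL,BD,BD2}
found an entropy that controls $\na\sqrt\rho$, and used it to treat
systems with capillarity or friction.

Without such terms, the obstacle is the product $\rho u\otimes u$,
because kinetic energy may survive in the limit where no mass is left.
Mellet and Vasseur \cite{MV} excluded this by an estimate on
$\int\rho|u|^{2+\delta}$ and proved that weak solutions are stable. The
journal version \cite{MV2} uses a logarithmic moment instead. Existence
was obtained later by Vasseur and Yu \cite{VY} and by Li and Xin
\cite{LX}. Lacroix-Violet and Vasseur \cite{LV}, and then Bresch,
Vasseur and Yu \cite{BVY}, dispense with the moment estimate. They work
with the stronger notion of renormalized solution, and their
compactness argument concerns bounded functions of $u$ rather than
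$\sqrt\rho\,u$ itself.

The proof in \cite{MV} applies compactness lemmas of Aubin's type to
$\sqrt\rho$, $\rho$ and $\rho u$ in turn. It then reaches
$\sqrt\rho\,u$ through almost everywhere convergence, splitting the
domain according to the vacuum set and the size of the velocity. The
later versions that we know keep this scheme; a concise one is given by
Antonelli and Spirito \cite[Section 4]{AS}.

Our proof rests instead on the discrete Leibniz rule
\begin{equation}\label{eq:leibniz}
2(aw-\tilde a\tilde w)=(a+\tilde a)(w-\tilde w)+(a-\tilde a)(w+\tilde w),
\end{equation}
which we apply to $w=\sqrt\rho\,u$ with two choices of the weight $a$.
With $a=\sqrt\rho$, it shows in a few lines that
\begin{equation}\label{eq:intro}
\|\sqrt\rho\,u-\sqrt{\tilde\rho}\,\tilde u\|_{L^2}^2\leq
C\Big(\|\rho u-\tilde\rho\tilde u\|_{L^1}
+\|\rho-\tilde\rho\|_{L^1}^{1/2}\Big)^{\frac{\delta}{1+\delta}}
\end{equation}
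as long as the masses and the moments are bounded. So
$\sqrt{\rho_n}u_n$ is a Cauchy sequence whenever $(\rho_n,\rho_nu_n)$ is
one. This involves no pointwise convergence, no truncation and no
discussion of the vacuum. With $a=h(\rho)/\sqrt\rho$, the rule transfers
to $\rho u$ the regularity of $h(\rho)u$, which is built into the
definition of the viscous term. The pair $(\rho,\rho u)$ is then compact
by one application of the Arzel\`a-Ascoli theorem.

Several other ingredients of \cite{MV} are no longer needed: the
evolution equation for $\sqrt\rho$, the $L^{2+2\alpha}$ bound on
$\sqrt\rho\,u$, the product rule for $\na(\rho u)$, the embeddings
between negative Sobolev spaces, and the iteration in the appendix. No
lemma of \cite{MV} is assumed. The a priori bounds in Lemma
\ref{lem:bounds} are essentially theirs, and its part (c) follows their
argument. The weak meaning of $\sqrt{h(\rho)}\na u$ is taken from
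\cite{LV,BVY}, and the $W^{1,1}$ bound on $h(\rho)u$ appears in
\cite{BVY}. Compactness by mollification is the classical device behind
the Kolmogorov-Riesz and Aubin-Lions theorems (see \cite{S}). We are not
aware of an earlier use of (\ref{eq:intro}).

\vspace{5pt}

Section \ref{sec:main} contains the assumptions and the statement. In
Section \ref{sec:est} we write down the entropy inequalities, list the
bounds they imply, and prove (\ref{eq:intro}). The theorem is proved in
Section \ref{sec:proof} and the bounds in Section \ref{sec:bounds}.

\section{Notations and main result}\label{sec:main}

Let $N\in\{2,3\}$, let $\Omega$ be $\R^N$ or $T^N$, and set
$Q=(0,T)\times\Omega$. Functions on $T^N$ are viewed as periodic
functions on $\R^N$, and $B$ stands for an arbitrary ball of $\R^N$. We
write
$$w=\sqrt\rho\,u,\qquad m=\rho u=\sqrt\rho\,w .$$
The velocity, and every expression that is only defined for $\rho>0$, is
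set to zero on the vacuum $\{\rho=0\}$. Constants never depend on $n$.

\head{Conditions on $h(\rho)$ and $g(\rho)$:}
The functions $h$ and $g$ are continuous on $[0,\infty)$ and $C^1$ on
$(0,\infty)$. As in \cite{MV}, there is $\nu\in(0,1)$ such that
\begin{equation}\label{eq:hg}
\begin{gathered}
g=\rho h'-h,\qquad h'\geq\nu,\qquad h(0)\geq0,\\
|g'|\leq h'/\nu,\qquad \nu h\leq h+Ng\leq h/\nu .
\end{gathered}
\end{equation}
If $N=3$ and $\gamma\geq3$, there is moreover a small $\eps>0$ such that
\begin{equation}\label{eq:growth}
\liminf_{\rho\to\infty}h(\rho)\,\rho^{-\gamma/3-\eps}>0 .
\end{equation}

From (\ref{eq:hg}) we get $h\geq\nu\rho$, $|g|\leq h/\nu$, and
$\rho h'\geq\beta h$ with $\beta=(N-1+\nu)/N>1/2$. In particular
$h(\rho)\leq h(1)\rho^\beta$ for $\rho\leq1$. Hence the function
$k(\rho)=h(\rho)/\sqrt\rho$ satisfies
\begin{equation}\label{eq:k}
k(0+)=0,\qquad k\geq\nu\sqrt\rho,\qquad 0\leq k'\leq h'/\sqrt\rho .
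\end{equation}

Let $\theta=1$ if $N=2$ or $\gamma<3$, and
$\theta=\min(\gamma/3+\eps,\gamma)$ otherwise. In all cases
$h\geq c\rho^\theta$ for $\rho\geq1$, with $c>0$, and
$2\gamma-\theta<\gamma(1+2/N)$. The exponent $\delta\in(0,2)$ below is
called {\it small} if
\begin{equation}\label{eq:delta}
\lambda:=\frac{4\gamma-2\theta-\delta}{2-\delta}\ <\
q:=\gamma\Big(1+\frac2N\Big).
\end{equation}
This holds for all $\delta$ near $0$, and makes explicit the smallness
required in \cite{MV}. Note that $\lambda>1$.

\head{Notion of weak solutions:}
We keep the definition of \cite{MV}. For $b=h$ or $b=g$, the diffusion
terms are the distributions given by
\begin{equation}\label{eq:visc}
b(\rho)\pa_iu_j:=\pa_i\Big(\frac{b(\rho)}{\sqrt\rho}\,w_j\Big)
-2b'(\rho)\,\pa_i\sqrt\rho\;w_j .
\end{equation}
A weak solution with data $(\rho_o,m_o)$ is a pair $(\rho,u)$ with
$\rho\geq0$ and
\begin{gather*}
\rho\in L^\infty(0,T;L^1\cap L^\gamma(\Omega)),\qquad
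\sqrt\rho\in L^\infty(0,T;H^1(\Omega)),\\
w\in L^\infty(0,T;L^2(\Omega)),\qquad
h(\rho)\na u,\ g(\rho)\dv u\in L^2(0,T;W^{-1,1}_{\rm loc}(\Omega)),
\end{gather*}
such that, for all smooth compactly supported $\psi$ and $\phi$
vanishing at $t=T$,
\begin{equation}\label{eq:weak}
\begin{aligned}
&\int_\Omega\rho_o\psi(0)+\int_Q\big(\rho\,\pa_t\psi+m\cdot\na\psi\big)=0,\\
&\int_\Omega m_o\cdot\phi(0)
+\int_Q\big(m\cdot\pa_t\phi+w\otimes w:\na\phi+\rho^\gamma\dv\phi\big)\\
&\hspace{3cm}=\langle h(\rho)\na u,\na\phi\rangle
+\langle g(\rho)\dv u,\dv\phi\rangle .
\end{aligned}
\end{equation}

\head{Main result:}
We prove the stability theorem of Mellet and Vasseur
\cite[Theorem 2.1]{MV} in the following form. The functionals $\cF_i$
are defined in Section \ref{sec:est}.

\begin{thm}\label{thm:main}
Let $\gamma>1$. Let $h$, $g$ satisfy (\ref{eq:hg}), and also
(\ref{eq:growth}) if $N=3$ and $\gamma\geq3$, and let $\delta>0$ be
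small. Consider weak solutions $(\rho_n,u_n)$ that satisfy the entropy
inequalities (\ref{eq:E1})--(\ref{eq:E3}), with data such that
\begin{gather}
0\leq\rho_o^n\to\rho_o\quad\mbox{and}\quad
\rho_o^nu_o^n\to\rho_ou_o\qquad\mbox{in }L^1(\Omega),\label{eq:data1}\\
\int_\Omega\Big(\rho_o^n|u_o^n|^2+(\rho_o^n)^\gamma
+\frac{|\na h(\rho_o^n)|^2}{\rho_o^n}
+\rho_o^n|u_o^n|^{2+\delta}\Big)dx\leq C.\label{eq:data2}
\end{gather}
Then there is a weak solution $(\rho,u)$ with data
$(\rho_o,\rho_ou_o)$ such that, along a subsequence,
\begin{align*}
\rho_n&\to\rho&&\mbox{in }C([0,T];L^1\cap L^{3/2}(\Omega)),\\
\sqrt{\rho_n}\,u_n&\to\sqrt\rho\,u&&\mbox{in }L^2(0,T;L^2(\Omega)),\\
\rho_nu_n&\to\rho u&&\mbox{in }L^2(0,T;L^1(\Omega)).
\end{align*}
It satisfies (\ref{eq:E1})--(\ref{eq:E3}) with the initial values
$\cF_i^o=\lim_n\cF_i(\rho_o^n,u_o^n)$.
\end{thm}

For solutions defined for all times, a diagonal extraction gives one
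subsequence that works for every $T$.

\begin{remark}\label{rmk:meaning}
In \cite{MV} the entropy inequalities are written in differential form,
for smooth solutions. Their meaning for weak solutions is not specified,
and their passage to the limit is not discussed. We read them as
integrated from time $0$, which is how they are used there.

The value $\cF_1^o$ is always the energy of $(\rho_o,u_o)$, and the
differential form of the energy inequality is stable too (Remark
\ref{rmk:energy}). For $i=2,3$ we have $\cF_i^o=\cF_i(\rho_o,u_o)$ when
the data converge in that functional, but
(\ref{eq:data1})--(\ref{eq:data2}) do not force this. For those two
inequalities we claim the integrated form with the value $\cF_i^o$, and
not the differential form.
\end{remark}

\section{Entropy inequalities and a priori estimates}\label{sec:est}

The energy, the Bresch-Desjardins entropy and the Mellet-Vasseur moment,
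together with their dissipations, are the following integrals over
$\Omega$:
\begin{align*}
\cF_1&=\int\frac{|w|^2}2+\frac{\rho^\gamma}{\gamma-1},&
\cD_1&=\int h|\na u|^2+g\,(\dv u)^2,\\
\cF_2&=\int\frac{|w+2h'\na\sqrt\rho|^2}2+\frac{\rho^\gamma}{\gamma-1},&
\cD_2&=4\gamma\int h'\rho^{\gamma-1}|\na\sqrt\rho|^2,\\
\cF_3&=\int\frac{\rho|u|^{2+\delta}}{2+\delta},&
\cD_3&=\frac\nu4\int h\,|u|^\delta|\na u|^2 .
\end{align*}
In the notation of \cite{MV}, where $\varphi'=h'/\rho$, one has
$2h'\na\sqrt\rho=\sqrt\rho\,\na\varphi(\rho)=\na h(\rho)/\sqrt\rho$ and
$\cD_2=\int\na\varphi(\rho)\cdot\na\rho^\gamma$. We also set
$$\cR=K\Big(\int G(\rho)\Big)^{1-\frac\delta2}
\Big(\int|w|^2\Big)^{\frac\delta2},\qquad
G(\rho)=\Big(\frac{\rho^{2\gamma-\delta/2}}{h(\rho)}\Big)^{\frac2{2-\delta}},$$
where $K>0$ is any fixed constant ($K=1$ in \cite{MV}). Using
$h\geq\nu\rho$ for $\rho\leq1$ and $h\geq c\rho^\theta$ for $\rho\geq1$,
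we see that
\begin{equation}\label{eq:G}
G(\rho)\leq C(\rho+\rho^\lambda).
\end{equation}

For a weak solution, the dissipations are given a meaning as in
\cite{LV,BVY}. The distribution $h(\rho)\na u$ of (\ref{eq:visc}) is
required to equal $\sqrt{h(\rho)}\,S$ for some $S\in L^2(Q)$, which we
may take to vanish on the vacuum. Off the vacuum, $\na u$ stands for
$S/\sqrt{h(\rho)}$ and $\dv u$ for its trace. The entropy inequalities
then say that, for almost every $t\in(0,T)$,
\begin{align}
\cF_1(t)+\int_0^t\cD_1&\leq\cF_1^o,\label{eq:E1}\\
\cF_2(t)+\int_0^t\cD_2&\leq\cF_2^o,\label{eq:E2}\\
\cF_3(t)+\int_0^t\cD_3&\leq\cF_3^o+\int_0^t\cR .\label{eq:E3}
\end{align}
For $(\rho_n,u_n)$ they are hypotheses of the theorem, with
$\cF_i^o=\cF_i(\rho_o^n,u_o^n)$. They imply the following bounds, which
are proved in Section \ref{sec:bounds}.

\begin{lemma}\label{lem:bounds}
Under the assumptions of Theorem \ref{thm:main}:
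\begin{itemize}
\item[(a)] The functions $w_n$, $\sqrt{\rho_n}$, $\rho_n^{\gamma/2}$,
$\na\sqrt{\rho_n}$ and $h'(\rho_n)\na\sqrt{\rho_n}$ are bounded in
$L^\infty(0,T;L^2(\Omega))$, and $S_n$ is bounded in $L^2(Q)$. If
$\Omega=\R^N$, then $\int_{|x|>R}\rho_n\,dx\to0$ as $R\to\infty$,
uniformly in $n$ and $t$.
\item[(b)] $k(\rho_n)$ is bounded in $L^\infty(0,T;H^1(B))$.
\item[(c)] $\rho_n$ is bounded in $L^q(Q)$, and
$\rho_n|u_n|^{2+\delta}$ in $L^\infty(0,T;L^1(\Omega))$.
\end{itemize}
\end{lemma}
Since $|g|\leq h/\nu$ and $|g'|\leq h'/\nu$, the lemma controls all the
factors of $w_n$ in (\ref{eq:visc}): for $b=h$ and $b=g$,
\begin{equation}\label{eq:Z}
\frac{b(\rho_n)}{\sqrt{\rho_n}}\ \mbox{ and }\
b'(\rho_n)\na\sqrt{\rho_n}\quad
\mbox{are bounded in }L^\infty(0,T;L^2(B)).
\end{equation}

The next lemma is the main point of the paper. It does not involve the
equations.

\begin{lemma}\label{lem:key}
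Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be defined on a measure
space, with $\rho,\tilde\rho\geq0$ and
$$\int\rho\,(1+|u|^{2+\delta})\leq M,\qquad
\int\tilde\rho\,(1+|\tilde u|^{2+\delta})\leq M .$$
Then (\ref{eq:intro}) holds, with $C$ depending only on $M$ and
$\delta$.
\end{lemma}

\begin{pf}
Let $s=\sqrt\rho+\sqrt{\tilde\rho}$ and $d=|w-\tilde w|$. Since $d=0$
where $s=0$, H\"older's inequality on $\{s>0\}$ gives
$$\int d^2\leq\Big(\int s\,d\Big)^{\frac\delta{1+\delta}}
\Big(\int s^{-\delta}d^{2+\delta}\Big)^{\frac1{1+\delta}} .$$
The last integral is at most $2^{2+\delta}M$, because
$s^{-\delta}|w|^{2+\delta}\leq\rho|u|^{2+\delta}$ and likewise for
$\tilde w$. For the other one we use (\ref{eq:leibniz}) with
$a=\sqrt\rho$, $\tilde a=\sqrt{\tilde\rho}$, and the inequality
$|\sqrt\rho-\sqrt{\tilde\rho}|^2\leq|\rho-\tilde\rho|$:
$$\int s\,d\leq2\|m-\tilde m\|_{L^1}
+\|\rho-\tilde\rho\|_{L^1}^{1/2}\,\|w+\tilde w\|_{L^2}.$$
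Finally $\|w+\tilde w\|_{L^2}\leq2\sqrt M$.
\end{pf}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The strong convergences are obtained in Steps 1 and 2. Step 3 shows that
the limit is a weak solution, and Step 4 that it satisfies the entropy
inequalities. Subsequences are not relabelled. By (\ref{eq:data2}) we
may assume that the three sequences $\cF_i(\rho_o^n,u_o^n)$ converge.

\head{Step 1: Convergence of the density and the momentum}

\begin{lemma}\label{lem:compact}
Along a subsequence, $\rho_n\to\rho$ in $C([0,T];L^1(\Omega))$ and
$m_n\to m$ in $L^2(0,T;L^1(\Omega))$.
\end{lemma}

\begin{pf}
Let $V_n=k(\rho_n)w_n$. Formula (\ref{eq:visc}) with $b=h$ reads
$$\na V_n=\sqrt{h(\rho_n)}\,S_n+2h'(\rho_n)\na\sqrt{\rho_n}\otimes w_n .$$
As $h=\sqrt\rho\,k$, Lemma \ref{lem:bounds} shows that $\na V_n$ is
bounded in $L^2(0,T;L^1(B))$.

Drop the index $n$ for a moment, and let a tilde denote translation in
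$x$ by a vector $z$, $|z|\leq1$. We apply (\ref{eq:leibniz}) with
$a=\sqrt\rho$, and then with $a=k(\rho)\geq\nu\sqrt\rho$:
\begin{align*}
2|m-\tilde m|&\leq(\sqrt\rho+\sqrt{\tilde\rho})\,|w-\tilde w|
+|\sqrt\rho-\sqrt{\tilde\rho}|\,|w+\tilde w|,\\
\nu(\sqrt\rho+\sqrt{\tilde\rho})\,|w-\tilde w|
&\leq2|V-\tilde V|+|k(\rho)-k(\tilde\rho)|\,|w+\tilde w| .
\end{align*}
On every ball, the increments of $V$ are $O(|z|)$ in $L^2_tL^1_x$, and
those of $\sqrt\rho$ and $k(\rho)$ are $O(|z|)$ in $L^\infty_tL^2_x$.
Since $w$ and $\sqrt\rho$ are bounded in $L^\infty_tL^2_x$, the pair
$U_n=(\rho_n,m_n)$ satisfies
$$\|U_n-\tilde U_n\|_{X_B}\leq C_B|z|,\qquad
X_B=L^\infty(0,T;L^1(B))\times L^2(0,T;L^1(B)).$$
Hence $\|U_n-\eta_r*U_n\|_{X_B}\leq C_B\,r$, where $\eta_r$ is a
standard mollifier in $x$ of radius $r\leq1$.

By (\ref{eq:weak}), Lemma \ref{lem:bounds}(a) and (\ref{eq:Z}),
$\pa_tU_n$ is a sum of first and second space derivatives of functions
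that are bounded in $L^\infty(0,T;L^1_{\rm loc})$. For fixed $r$, the
sequence $\eta_r*U_n$ is therefore bounded in
$W^{1,\infty}((0,T)\times B)$, and so it is precompact in $X_B$ by the
Arzel\`a-Ascoli theorem. Since $r$ is arbitrary, $(U_n)$ is totally
bounded in $X_B$.

This settles the case of the torus. On $\R^N$, the tails of $\rho_n$ are
uniformly small by Lemma \ref{lem:bounds}(a), and so are those of
$m_n=\sqrt{\rho_n}\,w_n$ by the Cauchy-Schwarz inequality. Thus $B$ may
be replaced by $\Omega$. Finally, $\rho_n$ is continuous in time with
values in $L^1(\Omega)$, being a uniform limit of the continuous
functions $1_B\,(\eta_r*\rho_n)$.
\end{pf}

\head{Step 2: Convergence of $\sqrt{\rho_n}u_n$ and of the pressure}

\begin{lemma}\label{lem:strong}
There is a function $u$ such that $m=\rho u$ and
$w_n\to w=\sqrt\rho\,u$ in $L^2(Q)$. Moreover $\rho_n\to\rho$ in
$L^\gamma\cap L^\lambda(Q)$ and in $C([0,T];L^{3/2}(\Omega))$.
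\end{lemma}

\begin{pf}
By Lemma \ref{lem:bounds}, Lemma \ref{lem:key} applies on $Q$ to any two
terms of the sequence, with a fixed $M$. So Lemma \ref{lem:compact}
shows that $w_n$ is a Cauchy sequence in $L^2(Q)$. Its limit $w$
vanishes where $\rho=0$, since by H\"older's inequality
$$\int_{\{\rho=0\}}|w_n|^2\leq
C\Big(\int_{\{\rho=0\}}\rho_n\Big)^{\frac\delta{2+\delta}}
\longrightarrow0 .$$
We can thus write $w=\sqrt\rho\,u$, and then
$m=\lim\sqrt{\rho_n}\,w_n=\rho u$. The statements on $\rho_n$ follow by
interpolation. Indeed $\rho_n$ is bounded in $L^q(Q)$ with
$q>\max(\gamma,\lambda)$, and in $L^\infty(0,T;L^3(\Omega))$ because
$H^1\subset L^6$.
\end{pf}

\head{Step 3: Convergence of the diffusion terms}

\begin{lemma}\label{lem:solution}
The pair $(\rho,u)$ is a weak solution with data $(\rho_o,\rho_ou_o)$,
and $h(\rho_n)\na u_n\to h(\rho)\na u$ in the sense of distributions.
\end{lemma}

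\begin{pf}
After a last extraction, $(\rho_n,u_n)\to(\rho,u)$ almost everywhere on
$P=\{\rho>0\}$, and for some $S\in L^2(Q)$,
$$Y_n:=(\sqrt{\rho_n},\na\sqrt{\rho_n},S_n)\rightharpoonup
Y:=(\sqrt\rho,\na\sqrt\rho,S)\quad\mbox{weakly in }L^2(Q).$$
By Egorov's theorem, $P$ is, up to a null set, an increasing union of
sets $A_j$ on which $(\rho_n,u_n)$ converges uniformly and $(\rho,u)$
stays in a compact subset of $(0,\infty)\times\R^N$. For any continuous
matrix valued function $\Lambda$ on $(0,\infty)\times\R^N$, we thus have
\begin{equation}\label{eq:egorov}
\Lambda(\rho_n,u_n)Y_n\rightharpoonup\Lambda(\rho,u)Y
\quad\mbox{weakly in }L^2(A_j),\mbox{ for every }j.
\end{equation}

Let $Z_n$ be one of the factors in (\ref{eq:Z}), and $Z$ the same
expression computed from $\rho$. By (\ref{eq:egorov}), $Z_n$ converges
weakly to $Z$ on each $A_j$. In view of (\ref{eq:Z}), $Z$ belongs to
$L^\infty(0,T;L^2(B))$ and $1_PZ_n\rightharpoonup Z$ in
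$L^2((0,T)\times B)$. Since $w=0$ outside $P$,
$$w_nZ_n=(w_n-w)Z_n+w\,1_PZ_n\rightharpoonup wZ
\quad\mbox{weakly in }L^1((0,T)\times B).$$
By (\ref{eq:visc}), this is the convergence of both diffusion terms. The
remaining terms of (\ref{eq:weak}) converge by (\ref{eq:data1}) and
Lemmas \ref{lem:compact} and \ref{lem:strong}. The regularity required
of a weak solution follows from the bounds on $Z$ and from Lemma
\ref{lem:bounds}(a), by lower semicontinuity.
\end{pf}

\head{Step 4: The entropy inequalities in the limit}

\begin{lemma}
The pair $(\rho,u)$ satisfies (\ref{eq:E1})--(\ref{eq:E3}) with
$\cF_i^o=\lim_n\cF_i(\rho_o^n,u_o^n)$.
\end{lemma}

\begin{pf}
The sequence $h(\rho_n)=\sqrt{\rho_n}\,k(\rho_n)$ converges in measure
on $(0,T)\times B$ and is bounded in $L^\infty(0,T;L^3(B))$. So
$\sqrt{h(\rho_n)}\to\sqrt{h(\rho)}$ in $L^2((0,T)\times B)$, and Lemma
\ref{lem:solution} gives $h(\rho)\na u=\sqrt{h(\rho)}\,S$. The
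dissipations of $(\rho,u)$ are therefore defined, in terms of $1_PS$.

Each integrand in $\cF_i$ and $\cD_i$ is a nonnegative quadratic form in
$Y$ whose coefficients are continuous functions of $(\rho,u)$ for
$\rho>0$; for the sign of $\cD_1$, see (\ref{eq:coercive}). It can thus
be written $|\Lambda(\rho,u)Y|^2$. We use (\ref{eq:egorov}) and the weak
lower semicontinuity of weighted $L^2$ norms, and let $j\to\infty$. For
every bounded $\zeta(t)\geq0$, this gives
$$\int_0^T\zeta\,\cF_i\leq\liminf_n\int_0^T\zeta\,\cF_i^n,\qquad
\int_0^T\zeta\,\cD_i\leq\liminf_n\int_0^T\zeta\,\cD_i^n,$$
where the superscript $n$ refers to $(\rho_n,u_n)$. Next,
$G(\rho_n)\to G(\rho)$ in $L^1(Q)$ by (\ref{eq:G}), Lemma
\ref{lem:strong} and dominated convergence. Also $|w_n|^2\to|w|^2$ in
$L^1(Q)$, so $\cR^n\to\cR$ in $L^1(0,T)$ by H\"older's inequality. It
remains to integrate the inequalities for $(\rho_n,u_n)$ against an
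arbitrary bounded $\zeta\geq0$ and let $n\to\infty$.
\end{pf}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rmk:energy}
We check the two claims on the energy made in Remark \ref{rmk:meaning}.
By Lemma \ref{lem:strong}, $\cF_1^n\to\cF_1$ in $L^1(0,T)$. So if the
sequence satisfies $\frac d{dt}\cF_1+\cD_1\leq0$ in the sense of
distributions, then the limit does.

At $t=0$, the argument of Step 2 on $\Omega$ gives
$\sqrt{\rho_o^n}\,u_o^n\to\sqrt{\rho_o}\,u_o$ in $L^2(\Omega)$. To
obtain $\cF_1^o=\cF_1(\rho_o,u_o)$, it is then enough to bound
$\rho_o^n$ in some $L^p(\Omega)$ with $p>\gamma$. If $N=2$ or
$\gamma<3$, the $H^1$ bound on $\sqrt{\rho_o^n}$ does this. Otherwise,
the proof of Lemma \ref{lem:bounds}(b) and Sobolev's inequality bound
$k(\rho_o^n)$ in $L^6(\Omega)$; on $\R^3$ we use that its superlevel
sets have finite measure. As $\rho^{3\theta}\leq Ch^3\leq Ck^6$ for
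$\rho\geq1$, we can take $p=3\theta$.
\end{remark}

\section{Proof of Lemma \ref{lem:bounds}}\label{sec:bounds}

{\bf (a)} On the torus, mass is conserved by (\ref{eq:weak}). On $\R^N$,
take a smooth $0\leq\chi\leq1$, supported in $\{|x|\leq1\}$ and equal to
$1$ on $\{|x|\leq1/2\}$. Then (\ref{eq:weak}) gives, for almost every
$t$,
\begin{equation}\label{eq:tail}
\Big|\int(\rho_n(t)-\rho_o^n)\,\chi(x/R)\,dx\Big|
\leq\frac{CT}R\,\|m_n\|_{L^\infty(0,T;L^1(\Omega))},
\end{equation}
and conservation of mass follows as $R\to\infty$. Next, since
$(\dv u)^2\leq N|\na u|^2$, condition (\ref{eq:hg}) yields
\begin{equation}\label{eq:coercive}
h|\na u|^2+g\,(\dv u)^2\geq\min(h,h+Ng)\,|\na u|^2\geq\nu h|\na u|^2 .
\end{equation}
The $L^2$ bounds now follow from (\ref{eq:E1}), (\ref{eq:E2}),
(\ref{eq:data2}) and $h'\geq\nu$. In particular the norm in
(\ref{eq:tail}) is bounded uniformly in $n$. Together with conservation
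of mass, this gives
$$\int_{|x|>R}\rho_n(t)\,dx\leq\int_{|x|>R/2}\rho_o^n\,dx+\frac CR,$$
which tends to zero uniformly by (\ref{eq:data1}).

\vspace{5pt}
\noindent{\bf (b)} By the mass bound, there is $M\geq1$, independent of
$n$ and $t$, such that $\rho_n(t)\leq M$ on a set $E\subset B$ with
$|E|\geq|B|/2$. For $L>1$, the function
$f_L=k\big(\min(\max(\rho_n(t),1/L),L)\big)$ is a Lipschitz function of
$\sqrt{\rho_n(t)}$. By (\ref{eq:k}),
$$|\na f_L|\leq2h'(\rho_n)|\na\sqrt{\rho_n}|,\qquad
0\leq f_L\leq k(M)\ \mbox{ on }E .$$
Poincar\'e's inequality, in the form
$\|f\|_{L^2(B)}\leq C_B(\|\na f\|_{L^2(B)}+\|f\|_{L^2(E)})$, bounds
$f_L$ in $H^1(B)$ independently of $L$, $n$ and $t$. We conclude by
letting $L\to\infty$.

\vspace{5pt}
\noindent{\bf (c)} The chain rule, justified by the same truncation,
gives $\cD_2\geq\frac{4\nu}\gamma\int|\na\rho^{\gamma/2}|^2$. So
$f=\rho_n^{\gamma/2}$ is bounded in $L^2(0,T;H^1(\Omega))$ as well as in
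$L^\infty(0,T;L^2(\Omega))$. Integrating in time the Gagliardo-Nirenberg
inequality
$$\int_\Omega f^{2+4/N}\,dx\leq
C\,\|f\|_{H^1(\Omega)}^2\,\|f\|_{L^2(\Omega)}^{4/N},$$
we find that $\rho_n$ is bounded in $L^q(Q)$. Since $1<\lambda<q$,
Young's inequality and (\ref{eq:G}) give
$$\int_0^T\cR^n\,dt\leq K\int_Q\big(G(\rho_n)+|w_n|^2\big)\leq C .$$
The bound on $\rho_n|u_n|^{2+\delta}$ then follows from (\ref{eq:E3})
and (\ref{eq:data2}). \hfill$\Box$

\end{document}
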